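\documentclass[pra,aps,twocolumn]{revtex4}
\usepackage{times,amssymb,amsfonts,amsmath}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\proj}[1]{\ket{#1}\bra{#1}}

\begin{document}

\title{Arbitrary non-abelian gauge potentials and spin-orbit couplings in ultracold $\Lambda$-type atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a three-level atom in the $\Lambda$ configuration can simulate a spin-1/2 particle in any smooth periodic U(2) gauge potential and any smooth periodic matrix potential, to any accuracy. Only finitely many static plane waves of one wave number are needed, and the simulated states are the lowest energy states of the atom. The proof bounds the error for the full three-level Hamiltonian. At large detuning, four beams give every uniform linear spin-orbit coupling, including the Weyl coupling, without a Zeeman term, while three beams cannot give the Weyl coupling in the Raman limit. We also find an exactly solvable scheme with a gapless Rashba cone at all Rabi frequencies and detunings. It uses four plane waves, which is the minimum.
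\end{abstract}

\maketitle

\section{Introduction}

Spin-orbit coupling is behind much of topological condensed matter physics, and laser light offers a way to give it to neutral atoms \cite{reviews}. For a particle with spin 1/2 the general goal is the Hamiltonian
\begin{equation}
H_{\rm eff}=\frac{[\vec p-\vec A(\vec r)]^2}{2m}+U(\vec r), \label{target}
\end{equation}
where $U$ and the components of $\vec A$ are Hermitian $2\times2$ matrices. Experiments have realized particular couplings in one \cite{lin}, two \cite{twoD} and three \cite{threeD} dimensions.

Known schemes in the continuum reach special cases of Eq.~(\ref{target}). In the tripod configuration \cite{tripod} the spin states are not the lowest dressed states. Moreover, $\vec A$ is fixed there by four real functions, whereas a general $\vec A$ has twelve, of which only four can be gauged away. Closed loops of three or four ground levels give Rashba coupling \cite{ring}, and four mutually coupled levels give the Weyl coupling $\vec p\cdot\vec\sigma$ \cite{weyl}. With two ground levels, Sau \emph{et al.} obtained Rashba coupling from weak Raman fields \cite{sau}. Optical Raman lattices give two-dimensional and Weyl couplings by combining spin-flip fields with a lattice potential \cite{lattice}. Further potentials arise from periodically driven magnetic fields \cite{driven} and, in tight-binding models, from laser-assisted tunneling \cite{osterloh}. We know of no scheme that has been shown to reach a general $\vec A(\vec r)$ in the continuum with static propagating light.

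The $\Lambda$ configuration has seemed the most limited of all. Ye and Lin \cite{ye} analyzed it with two plane waves. They found that the splitting of the two lower dressed states acts as a Zeeman term and leaves only a coupling like $p_x\sigma_y$. They concluded that the configuration is restricted to this form, and left open how the Zeeman term might be removed. We find that the restriction disappears when more waves are used, and that the $\Lambda$ configuration then simulates Eq.~(\ref{target}) for \emph{every} smooth periodic $\vec A$ and $U$. The light shifts of different beams cancel each other's Zeeman terms, while their momentum dependent parts add up to the gauge potential.

In Sec.~II we derive the effective Hamiltonian with an error bound, and construct the laser fields for a given $\vec A$ and $U$. In Sec.~III we ask how few beams are needed for spin-orbit coupling, first at large detuning and then for arbitrary Rabi frequencies and detuning. Section IV discusses the limits of these results.

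\section{Simulation of arbitrary gauge potentials in the $\Lambda$ configuration}

We use the model of Ref.~\cite{ye} with $\hbar=2m=1$,
\begin{equation}
\begin{split}
H&=p^2+V+\Delta Q+\ket3\bra{\xi}+\ket{\xi}\bra3,\\
\bra{\xi}&=\Omega_1(\vec r)\bra1+\Omega_2(\vec r)\bra2 .
\end{split}\label{model}
\end{equation}
Here $Q=\proj3$, $\Delta$ is the detuning and $V$ is a state independent trap. As in that work, both transitions have the same wave number $k$. Lengths are measured on the scale of the target $H_{\rm eff}$, so large $k$ means that the target varies slowly compared with the light. The letter $C$ denotes constants independent of $k$.

Let $E_*$ be the bottom of the spectrum of $H_{\rm eff}$. We say that $H$ simulates $H_{\rm eff}$ with error $\delta$ if, after a constant is added to $H$,
\begin{equation}
\|(H-\lambda)^{-1}-(H_{\rm eff}-\lambda)^{-1}\|\le\delta
\quad\text{for all }\lambda\le E_*-1. \label{sim}
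\end{equation}
The second resolvent is set to zero on level $\ket3$. As $\delta\to0$ this is norm resolvent convergence, which implies convergence of the spectrum in bounded energy windows and of the evolution of any state over finite times. It also excludes states of $H$ below the simulated ones. A gauge transformation $H_{\rm eff}\to g^\dagger H_{\rm eff}g$, with $g(\vec r)$ smooth and unitary, is allowed. It only changes which superpositions of $\ket1$ and $\ket2$ are called spin up and spin down.

We begin with a criterion for Eq.~(\ref{sim}), using the two-scale method of homogenization theory \cite{blp}. Put $\epsilon=k^{-1/2}$ and consider
\begin{equation}
K=p^2+k^2\Big[Q+\sum_{n=1}^4\epsilon^nW_n(k\vec r,\vec r)\Big]+O(\epsilon), \label{K}
\end{equation}
where $O(\epsilon)$ is a Hermitian operator of norm at most $C\epsilon$. Each Hermitian matrix $W_n(\vec\rho,\vec r)$ is a sum over a fixed finite set of waves $e^{i\vec\gamma\cdot\vec\rho}$. The coefficients are functions of $\vec r$ that are bounded with all derivatives, uniformly in $k$. We also allow level $\ket3$ to be absent, in which case $Q=0$.

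On a function $F(\vec\rho,\vec r)$ evaluated at $\vec\rho=k\vec r$, the momentum acts as $k\vec P+\vec p$ with $\vec P=-i\nabla_\rho$. Thus $K$ acts as $k^2\sum_{n=0}^4\epsilon^nL_n+O(\epsilon)$, where
\begin{equation}
\begin{gathered}
L_0=P^2+Q,\quad L_1=W_1,\quad L_2=W_2+2\vec P\cdot\vec p,\\
L_3=W_3,\quad L_4=W_4+p^2 .
\end{gathered}
\end{equation}
Let $\Pi$ keep the $\vec\rho$ independent term in levels $\ket1$ and $\ket2$, and let $G=L_0^{-1}(1-\Pi)$. Only finitely many waves will occur, so $G$ divides by finitely many fixed nonzero numbers. For a two-component function $f(\vec r)$ define $F_0=f$ and
\begin{equation}
F_n=-G\sum_{l=1}^nL_lF_{n-l},\qquad n=1,\dots,4 .
\end{equation}
Then $\sum_{l=0}^nL_lF_{n-l}=T_nf$, with
\begin{equation}
T_n=\sum_{l_1+\dots+l_s=n}(-1)^{s-1}\Pi L_{l_1}GL_{l_2}\cdots GL_{l_s}\Pi \label{T}
\end{equation}
and all $l_i\ge1$. Each $T_n$ is Hermitian. Because $\vec P\Pi=\Pi\vec P=0$, the term $2\vec P\cdot\vec p$ survives only in $\Pi L_1GL_2GL_1\Pi$. Hence $T_1,T_2,T_3$ are matrix functions of $\vec r$, and $T_4$ has the form (\ref{target}) with
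\begin{equation}
\vec A=-\overline{X^\dagger\vec PX},\qquad X=GW_1\Pi . \label{A}
\end{equation}
The bar denotes the average over $\vec\rho$.

Suppose now that
\begin{equation}
T_1=T_2=T_3=0,\qquad T_4=H_{\rm eff}+O(\epsilon). \label{cond}
\end{equation}
Let $\|f\|_j$ be the Sobolev norm with $j$ derivatives, and let $S$ project on $|\vec p|\le k$. Since $\vec Pf=0$ and $Gp^2f=0$, the functions $F_1,F_2$ contain no derivative of $f$, and $F_3,F_4$ contain at most one. At $\vec\rho=k\vec r$ set
\begin{equation}
Jf=f+\epsilon F_1[f]+\epsilon^2F_2[f]+\epsilon^3F_3[Sf]+\epsilon^4F_4[Sf].
\end{equation}
Since $\epsilon^3k=\epsilon$, we have $\|Jf-f\|\le C\epsilon\|f\|$.

Expand $KJf$ in the orders $k^2\epsilon^n=\epsilon^{n-4}$. The orders $n\le2$ vanish. The orders 3 and 4 give $T_4f$, apart from terms due to the cutoff $S$, whose norm is at most
\[
C\epsilon^{-1}\|(1-S)f\|_1\le C\epsilon^{-1}k^{-1}\|f\|_2=C\epsilon\|f\|_2 .
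\]
All higher orders carry a factor $\epsilon$. They contain at most two derivatives of $f$, except for $L_4F_3$ and $L_4F_4$. These two contribute at most $C\epsilon^3\|Sf\|_3\le C\epsilon\|f\|_2$. Therefore
\begin{equation}
\|KJf-H_{\rm eff}f\|\le C\epsilon\|f\|_2 .
\end{equation}

For $R=(H_{\rm eff}-\lambda)^{-1}$ we have $\|R\phi\|_2+|\lambda|\,\|R\phi\|\le C\|\phi\|$, uniformly in $\lambda\le E_*-1$. The operator $R_3=Q(p^2+k^2-\lambda)^{-1}$ has norm at most $2k^{-2}$, while the $W_n$ terms in $K$ have norm at most $Ck^2\epsilon$. It follows that
\begin{equation}
\|(K-\lambda)(JR+R_3)-1\|\le C\epsilon . \label{par}
\end{equation}
For large $k$ the self-adjoint operator $K-\lambda$ is thus onto, and hence invertible. Its inverse differs from $R$ by at most $C\epsilon$. So \emph{Eq.~(\ref{cond}) implies that $K$ simulates $H_{\rm eff}$ with error $Ck^{-1/2}$.} The same proof works if the number 1 in Eq.~(\ref{sim}) is replaced by any fixed positive number.

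We next design the light, in three dimensions and with $V=0$. The idea is that a detuned beam shifts only the spin state that it drives, and that this shift depends on $\vec p$ through the Doppler effect. For a two-level atom this is a familiar source of an abelian potential \cite{reviews}. We use opposite beams whose intensities have a constant sum and a prescribed difference.

Assume first that $\vec A$ and $U$ are finite Fourier sums and that $\nabla\cdot\vec A=0$. Then we can write
\begin{equation}
\vec A=\sum_\mu\alpha_\mu\,\vec e_\mu\cos(2\vartheta_\mu)\proj{\zeta_\mu},
\quad \vartheta_\mu=\vec q_\mu\cdot\vec r+\eta_\mu , \label{dec}
\end{equation}
with $\alpha_\mu>0$, constant unit spinors $\ket{\zeta_\mu}$ and unit vectors $\vec e_\mu\perp\vec q_\mu$. To see this, expand each real Fourier component in a basis of four rank-one projectors. Each coefficient is a vector perpendicular to $\vec q_\mu$. It can be resolved along any two independent directions in that plane, or any three if $\vec q_\mu=0$.

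One extra term with $\vartheta_\mu=\pi/4$ does not change $\vec A$. We use it to arrange that
\begin{equation}
2\sum_\mu\alpha_\mu\proj{\zeta_\mu}=c \label{bal}
\end{equation}
is a multiple of the identity. We also require that a sum of two or four of the vectors $\pm\vec e_\mu$ vanish only when its terms cancel in pairs with equal $\mu$. If the directions are chosen one at a time, this excludes only finitely many choices at each step.

Take $\Delta=k^2-ck$ and $\bra\xi=k^{3/2}\bra\omega+k\bra{\omega'}$, where
\begin{align}
\bra\omega&=2\sum_\mu\sqrt{\alpha_\mu}\,\big[\sin\vartheta_\mu\,e^{ik_\mu\vec e_\mu\cdot\vec r}\nonumber\\
&\qquad\qquad\qquad+\cos\vartheta_\mu\,e^{-ik_\mu\vec e_\mu\cdot\vec r}\big]\bra{\zeta_\mu},\label{light}\\
\bra{\omega'}&=\sum_\nu\sqrt{2\beta_\nu}\cos\vartheta_\nu\,e^{ik_\nu\vec e_\nu\cdot\vec r}\bra{\zeta_\nu},\nonumber
\end{align}
and $k_\mu=(k^2-q_\mu^2)^{1/2}$, and likewise for $\nu$. The weak beams $\nu$ have distinct new directions $\vec e_\nu\perp\vec q_\nu$, and their other parameters are fixed below. Every plane wave in Eq.~(\ref{light}) has wave number exactly $k$.

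The operator $H+ck+c'$ has the form (\ref{K}) with
\begin{gather*}
W_1=\ket3\bra\omega+\ket\omega\bra3,\qquad W_3=0,\qquad W_4=c',\\
W_2=c(1-Q)+\ket3\bra{\omega'}+\ket{\omega'}\bra3 .
\end{gather*}
The slow phases $e^{\pm i(k_\mu-k)\vec e_\mu\cdot\vec r}$ are counted as part of the coefficients. We find $X=\frac12\ket3\bra\omega$, so $T_2=c-\frac12\overline{\proj\omega}=0$ by Eq.~(\ref{bal}). Terms of Eq.~(\ref{T}) with an odd number of optical transitions vanish, and $\overline{\ket\omega\bra{\omega'}}=0$. Hence $T_1=T_3=0$ as well. Equation (\ref{A}) gives the vector potential
\[
-\sum_\mu\alpha_\mu\vec e_\mu(\sin^2\vartheta_\mu-\cos^2\vartheta_\mu)\proj{\zeta_\mu},
\]
which is exactly Eq.~(\ref{dec}). Collecting the remaining terms, we obtain
\begin{equation}
\begin{split}
T_4={}&(\vec p-\vec A)^2+U_0+c'\\
&-\sum_\nu\beta_\nu\cos^2\vartheta_\nu\proj{\zeta_\nu}+O(k^{-1}),\\
U_0={}&-\vec A\cdot\vec A-\tfrac14\,\overline{\proj\omega\,G\,\proj\omega}.
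\end{split}
\end{equation}
The $O(k^{-1})$ term comes from $\vec e_\mu\cdot\vec p$ acting on the slow phases. In $U_0$ these phases cancel in pairs by our choice of directions. So $U_0$ is a finite Fourier sum that depends neither on $k$ nor on the weak beams.

Now write the oscillating part of $U_0-U$ as $\frac12\sum_\nu\beta_\nu\cos(2\vartheta_\nu)\proj{\zeta_\nu}$ with $\beta_\nu>0$. With these weak beams, $T_4$ differs from $H_{\rm eff}$ by a constant matrix and $O(k^{-1})$. One more weak beam with $\vartheta_\nu=0$ makes that matrix a multiple of the identity, and $c'$ removes it. Equation (\ref{cond}) then holds, and the error is at most $Ck^{-1/2}$.

It remains to remove the two assumptions. Let $\vec A$ and $U$ be any smooth potentials with a common lattice of periods. The trace part of $\vec A$ becomes divergence free after a periodic phase change, found by solving Poisson's equation. For the traceless part let $\vec A^g=g^\dagger\vec Ag+ig^\dagger\nabla g$, and minimize
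\begin{equation}
\int_{\rm cell}{\rm tr}\,(\vec A^g\cdot\vec A^g)=\int_{\rm cell}|\nabla g-i\vec Ag|^2 \label{coul}
\end{equation}
over periodic maps $g$ into ${\rm SU}(2)=S^3$ with square integrable gradient. A minimizer exists by weak lower semicontinuity.

Its smoothness follows from two theorems of Schoen and Uhlenbeck. The first concerns maps from a three-dimensional manifold into a compact manifold that minimize the Dirichlet energy plus smooth terms at most linear in the gradient. Such maps are smooth in the interior if every minimizing tangent map from $\mathbb R^3$ into the target is constant \cite{su1}. The second states that this condition holds for the target $S^3$ \cite{su2}.

The variation $g\to ge^{it\Theta}$ changes $\vec A^g$ by $t(-\nabla\Theta+i[\vec A^g,\Theta])$ to first order. The commutator drops out of Eq.~(\ref{coul}), so the minimizer satisfies $\nabla\cdot\vec A^g=0$. In this Coulomb gauge we truncate the Fourier series of both potentials. The truncated vector potential is still divergence free, and both series converge uniformly. The resolvent identity and the bound on $\|R\phi\|_2$ then show that $R$ changes arbitrarily little, uniformly in $\lambda$. We fix the truncation first and take $k$ large afterwards.

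We have proved the main result. \emph{For any smooth periodic $\vec A$ and $U$ and any $\delta>0$, and for all sufficiently large $k$, a $\Lambda$ atom in finitely many static plane waves of wave number $k$ simulates Eq.~(\ref{target}) with error $\delta$, up to a fixed gauge transformation. No trap is needed. For finite Fourier sums in the Coulomb gauge the error is at most $Ck^{-1/2}$, with a number of waves independent of $k$.} Periodicity is no restriction on the fields seen by a finite cloud, since smooth potentials can be cut off outside a bounded region and repeated.

\section{Simulation of spin-orbit coupling with few beams}

The scheme above has a detuning of the order of the recoil energy and may use many beams. In this section we first show that $d+1$ far-detuned beams suffice for spin-orbit coupling in $d=2$ or $3$ dimensions. A beam here has one direction and may drive both transitions. We then give an exact scheme that needs no small parameter.

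At large detuning one expects $H$ to reduce to the Raman Hamiltonian
\begin{equation}
H_R=p^2+V-\proj\xi/\Delta .
\end{equation}
We treat $H_R$ first and justify the reduction afterwards. The last term contains a rapidly varying Zeeman field. It is known that such fields can generate spin-orbit coupling \cite{pekar,sau}. Our task is to invert this relation under the constraint that $\proj\xi$ has rank one.

Let the unit vectors $\vec e_0,\dots,\vec e_d$ point to the corners of a regular triangle or tetrahedron, as in the multilevel schemes of Refs.~\cite{npod,weyl}. The squared edge length is $\ell^2=2(d+1)/d$. We have $\sum_j\vec e_j=0$ and $\sum_j\vec e_j(\vec e_j\cdot\vec v)=\ell^2\vec v/2$ for every $\vec v$. Choose
\begin{equation}
\begin{split}
\bra\xi&=\sqrt\Delta\,k^{3/4}\sum_{j=0}^de^{ik\vec e_j\cdot\vec r}\bra{\chi_j},\\
\proj{\chi_j}&=|\vec b_j|+\vec b_j\cdot\vec\sigma,\qquad\sum_j\vec b_j=0,
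\end{split}\label{simplex}
\end{equation}
and $V=k^2\sum_{n=1}^4\epsilon^nv_n$. Then $H_R$ has the form (\ref{K}) with $Q=0$, and $T_1=v_1-B$ with $B=\sum_j|\vec b_j|$. The nonzero differences $\vec e_j-\vec e_l$ are all distinct, and
\[
X=-\ell^{-2}\sum_{j\ne l}e^{i(\vec e_j-\vec e_l)\cdot\vec\rho}\ket{\chi_l}\bra{\chi_j}.
\]
Using $\langle\chi_l|\chi_l\rangle=2|\vec b_l|$ and $\sum_j\proj{\chi_j}=B$ in Eq.~(\ref{A}), we find
\begin{equation}
\begin{split}
\vec A&=-2\ell^{-4}\sum_{j,l}(\vec e_j-\vec e_l)|\vec b_l|\proj{\chi_j}\\
&=-2B\ell^{-4}\sum_j\vec e_j\,(\vec b_j\cdot\vec\sigma).
\end{split}
\end{equation}
This can be solved for any nonzero traceless $\vec A$. Define $\vec a_j$ by $\vec e_j\cdot\vec A=\vec a_j\cdot\vec\sigma$. The solution is
\begin{equation}
\vec b_j=-\ell\,\vec a_j\Big(\sum_l|\vec a_l|\Big)^{-1/2}, \label{recipe}
\end{equation}
and it satisfies $\sum_j\vec b_j=0$.

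Consider first a uniform coupling in three dimensions. By the singular value decomposition, rotations of the space and spin axes bring it to the form $A_i=\kappa_i\sigma_i$ with real $\kappa_i$. Let $\mathcal R_i$ be the rotation by $\pi$ about axis $i=1,2,3$. Take $\vec e_0=(1,1,1)/\sqrt3$ and $\vec e_i=\mathcal R_i\vec e_0$. Equation (\ref{recipe}) gives $\vec b_i=\mathcal R_i\vec b_0$, so we may take $\ket{\chi_i}=\sigma_i\ket{\chi_0}$.

The field $\bra{\xi(\mathcal R_i\vec r)}\sigma_i$ now differs from $\bra{\xi(\vec r)}$ only by constant phases of the four beams. These are undone by an overall phase and a translation, because the three vectors $\vec e_i-\vec e_0$ are independent. For constant $v_n$, each $T_n$ therefore commutes with $\mathcal R_i$ combined with $\sigma_i$. The constant matrices $T_1,T_2,T_3$ and $T_4-(\vec p-\vec A)^2$ thus commute with all Pauli matrices and are scalars. We remove them by choosing $v_1,\dots,v_4$ in turn, which only shifts the zero of energy. Equation (\ref{cond}) then holds with
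\begin{equation}
H_{\rm eff}=\sum_{i=1}^3(p_i-\kappa_i\sigma_i)^2 . \label{uniform}
\end{equation}
The Zeeman term of Ref.~\cite{ye} is forbidden here by symmetry. For the Weyl coupling, $\kappa_i=\kappa>0$, we get $\vec b_j=-\sqrt{2\kappa/3}\,\vec e_j$. Each beam simply drives the spin state that points against its direction of travel.

Four beams are necessary for $H_R$ when all $\kappa_i\neq0$. With three or fewer wave vectors, $\proj\xi$ is constant along a unit vector $\vec n$ perpendicular to their differences. For constant $V$ the motion along $\vec n$ is then free:
\[
e^{itH_R}e^{is\vec n\cdot\vec r}e^{-itH_R}=e^{is\vec n\cdot(\vec r+2t\vec p)} .
\]
This identity survives the limit $\delta\to0$ along a subsequence on which $\vec n$ converges. Under Eq.~(\ref{uniform}), however, the acceleration along $\vec n$ is proportional to $[\vec A\cdot\vec p,\vec A\cdot\vec n]$, which is nonzero for every $\vec n$. A gauge transformation does not change this.

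Next let the atoms be confined to a plane, and let $k$ denote the in-plane wave number. Take any traceless $\vec A(\vec r)$ and any $U(\vec r)$, both bounded with all derivatives. The gauge transformation $g=e^{-i\vec q\cdot\vec r\sigma_z}$ turns $\vec A$ into $g^\dagger\vec Ag+\vec q\sigma_z$. If all $|\vec q\cdot\vec e_j|$ are large enough, each component $b_{jz}$ in Eq.~(\ref{recipe}) stays away from zero. We take for $\ket{\chi_j}$ the column of $|\vec b_j|+\vec b_j\cdot\vec\sigma$ with the larger diagonal entry, divided by $(|\vec b_j|+|b_{jz}|)^{1/2}$. It depends smoothly on $\vec b_j$.

Add the same correction $\epsilon\vec h_2+\epsilon^2\vec h_3+\epsilon^3\vec h_4$ to all three $\vec b_j$. Taylor expansion gives the form (\ref{K}) with the same $W_1$, and hence the same $\vec A$. The functions $v_n$ and $\vec h_n$ first appear in $T_n$, through the term
\[
v_n-\sum_j\frac{\vec b_j\cdot\vec h_n}{|\vec b_j|}-3\vec h_n\cdot\vec\sigma .
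\]
This term can be made equal to any Hermitian matrix function. We set $v_1=B$ and solve Eq.~(\ref{cond}) for $n=2,3,4$ in turn.

The required profiles can be made with propagating light. A smooth cutoff of their wave numbers at $k$ changes them by less than any power of $1/k$. After the cutoff, the field in the plane is a superposition of oblique plane waves of total wave number $3k$.

We now restore level $\ket3$, assuming $\Delta\ge k^4$. Put $D=p^2+V+\Delta-\lambda$, so that $\|D^{-1}\|\le2/\Delta$. For $F=JR\phi$,
\begin{multline}
(H-\lambda)\big(F-\ket3D^{-1}\bra\xi F\big)=(H_R-\lambda)F\\
+\Delta^{-1}\ket\xi D^{-1}(p^2+V-\lambda)\bra\xi F .
\end{multline}
Here $|\xi|^2\le C\Delta k^{3/2}$, each derivative of an oscillating factor costs at most $Ck$, and $|\lambda|\,\|F\|\le C\|\phi\|$. The last term is therefore at most $Ck^{7/2}\Delta^{-1}\|\phi\|\le C\epsilon\|\phi\|$. We also have $\|D^{-1}\|\sup|\xi|\le C\epsilon$. So Eq.~(\ref{par}) holds for $H$, with $J$ replaced by $(1-\ket3D^{-1}\bra\xi)J$ and $R_3$ by $QD^{-1}$.

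This establishes the far-detuned results. \emph{With error at most $Ck^{-1/2}$, four beams of equal intensity simulate every uniform linear spin-orbit coupling in three dimensions, with no Zeeman term and no trap. In the Raman limit three wave vectors cannot give the Weyl coupling. In a plane, three shaped beams and a scalar trap simulate every SU(2) potential $\vec A(\vec r)$ together with every $U(\vec r)$, provided both are bounded with all derivatives.}

Finally we let the Rabi frequencies and the detuning be arbitrary, as in the question of Ref.~\cite{ye}. We set $V=0$ and count plane waves as in that work, with each wave driving one transition.

Suppose that both transitions are driven, by at most three waves in all. We may assume that $\Omega_2$ is a single wave. Group the momentum states into families connected by the light. In each family the states of levels $\ket1$ and $\ket3$ form a chain, and each state of level $\ket2$ is attached to just one state of that chain. The family is a tree, so a choice of phases makes all its couplings negative. By the Perron--Frobenius theorem its lowest level is nondegenerate. Neither $H$ nor $\vec p$ connects different families, so the lowest band can have no conical touching point.

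Four waves are enough. Take
\begin{equation}
\begin{split}
\Omega_1&=\sqrt2\,\Omega\cos(ux)\,e^{iwy},\\
\Omega_2&=\sqrt2\,\Omega\sin(ux)\,e^{-iwy},
\end{split}\label{four}
\end{equation}
with $\Omega>0$, $u=k\cos\varphi$, $w=k\sin\varphi$ and $0<\varphi<\pi/2$. The motion along $z$ is free and is omitted. We absorb the factors $e^{\pm iwy}$ into the two lower levels and put $\ket\pm=(\ket1\pm i\ket2)/\sqrt2$. Then
\begin{equation}
\begin{split}
H={}&p^2-2wp_y\sigma_z+w^2(1-Q)+\Delta Q\\
&+\Omega\big[\ket3(e^{iux}\bra++e^{-iux}\bra-)+{\rm H.c.}\big].
\end{split}
\end{equation}
At $p_y=0$ this splits into blocks on the states $\ket{+,s-u}$, $\ket{3,s}$ and $\ket{-,s+u}$, where the second label is the momentum along $x$. The blocks are
\begin{equation}
M(s)=\begin{pmatrix}(s-u)^2+w^2&\Omega&0\\ \Omega&s^2+\Delta&\Omega\\ 0&\Omega&(s+u)^2+w^2\end{pmatrix}.
\end{equation}
The lowest eigenvalue $E(s)$ is simple and even in $s$. By the Perron--Frobenius theorem its real unit eigenvector $(c_+,c_3,c_-)$ has no zero entry. For $s\ge u$ we therefore have
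\[
E'(s)=2[(s-u)c_+^2+sc_3^2+(s+u)c_-^2]>0 .
\]

The term $p_y\sigma_z$ connects blocks whose values of $s$ differ by $2u$. At quasimomentum $p_x$ the blocks are $s=p_x+(2n+1)u$ with integer $n$. The lowest level at $p_x=p_y=0$ is thus exactly twofold degenerate, with states
\begin{align*}
\ket\uparrow&=c_+\ket{+,0}+c_3\ket{3,u}+c_-\ket{-,2u},\\
\ket\downarrow&=c_+\ket{-,0}+c_3\ket{3,-u}+c_-\ket{+,-2u},
\end{align*}
where the coefficients are taken at $s=u$. Let $\tau_i$ be the Pauli matrices of this doublet. Since $\sigma_z\ket\pm=\ket\mp$, degenerate perturbation theory in the quasimomentum gives
\begin{equation}
\begin{gathered}
H_{\rm doublet}=E(u)+v_xp_x\tau_z-v_yp_y\tau_x+O(p^2),\\
v_x=2u(c_3^2+2c_-^2),\qquad v_y=2wc_+^2 .
\end{gathered}\label{cone}
\end{equation}
Both velocities are positive, and there is no Zeeman term.

The eigenvector of $M(u)$ is continuous and has no zero entry on the closed interval $0\le\varphi\le\pi/2$. So $v_y/v_x$ takes every positive value as $\varphi$ varies. At $v_x=v_y$ a spin rotation turns Eq.~(\ref{cone}) into the Rashba or the Dresselhaus coupling. For $\Omega,\Delta\gg k^2$ at fixed $\tan2\theta=2\sqrt2\,\Omega/\Delta$, we have $c_3^2\to\sin^2\theta$ and $c_\pm^2\to\frac12\cos^2\theta$. Then $v_x\to2u$ and $v_y\to w\cos^2\theta$, which are of the order of the recoil velocity.

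We conclude that \emph{four plane waves give a gapless Rashba cone between the two lowest bands for every $\Omega>0$ and every $\Delta$, and that fewer plane waves never do.}

\section{Discussion and summary}

Our results agree with the two-wave calculation of Ref.~\cite{ye}, and the tree argument extends its obstruction exactly to three waves. They show, however, that the obstruction is not a property of the $\Lambda$ configuration. The local dressed states need not be made degenerate. It is enough that their splitting drops out of the slow motion.

The schemes have definite limits. All statements concern one atom described by Eq.~(\ref{model}), without spontaneous emission. The general scheme of Sec.~II puts a population of order $1/k$ in level $\ket3$, so it calls for a long-lived level such as a clock state. Its number of waves grows with the Fourier content of the target. In that scheme and in the far-detuned ones, $\vec A$ is small compared with the photon momentum, and light shifts much larger than the simulated energies must be balanced. We have not evaluated the constants in the error bounds. The scheme (\ref{four}) reaches recoil strength, but it controls only the terms linear in momentum and need not give a degenerate ring of minima.

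To summarize, three internal levels and static plane waves suffice to simulate a spin-1/2 particle in an arbitrary smooth periodic non-abelian gauge potential, within the lowest energy states of the atom. Four far-detuned beams give every uniform linear spin-orbit coupling, and four plane waves are necessary and sufficient for a gapless Rashba cone in the lowest band.

\end{document}
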